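\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Mesoscopic linear statistics at the Anderson transition\\ of power-law random band matrices}
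\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for mesoscopic linear statistics of real symmetric power-law random band matrices with a Cauchy potential. It requires the Thouless conductance at the scale of observation to diverge, but at no particular rate. At the critical exponent, where the model lies at an Anderson transition, the variance passes from random matrix type to Poisson type along the curve obtained by Johansson and Lambert for the Moshe--Neuberger--Shapiro ensemble. This is the mesoscopic form of a prediction of Kravtsov and Muttalib. The size of the matrix may be sent to infinity before the bandwidth, and in this order of limits we obtain the predicted asymptotics of the level compressibility. For slower decay we obtain the Altshuler--Shklovskii law at every mesoscopic scale, with fixed bandwidth and at any strength of the disorder. The proof realizes the potential as a Cauchy process and the hopping as a Brownian motion indexed by the length scale.
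\end{abstract}

\tableofcontents

\section{Introduction and results}

\subsection{Introduction}

Moshe, Neuberger and Shapiro \cite{MNS} proposed a solvable matrix model, the MNS ensemble, whose statistics lie between those of Poisson and of Wigner--Dyson, as is expected at a metal--insulator transition. Its eigenvalues are free fermions at positive temperature. Johansson and Lambert \cite{JL} studied the mesoscopic linear statistics of its grand canonical version. They found random matrix fluctuations at small scales, white noise at large scales, and a critical scale in between at which the variance for a test function $f$ converges to
\begin{equation}\label{MNS}
\mathcal V_\tau(f)=\int_\R|\hat f(u)|^2\,u\coth\Big(\frac u{2\tau}\Big)du,
\qquad \hat f(u)=\int_\R f(x)e^{-2\pi iux}dx ;
\end{equation}
see \cite[Appendix B]{JL}. Here $\tau$ is a rescaled temperature. Their analysis depends on the determinantal structure. It leaves open whether the same picture holds for a disordered Hamiltonian at an actual Anderson transition.

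The standard test case is the power-law random band matrix of Mirlin, Fyodorov, Dittes, Quezada and Seligman \cite{MFDQS}. Its entries are independent, with variances that decay like $|x-x'|^{-1-\alpha}$ beyond a bandwidth $b$. According to \cite{MFDQS,ME}, the eigenvectors are extended for $\alpha<1$, localized for $\alpha>1$, and multifractal for $\alpha=1$ and every $b$. Two predictions concern the eigenvalues at $\alpha=1$, when the size $N$ tends to infinity and $b$ is a large constant. The first is that the variance of the number of eigenvalues in an interval is proportional to its mean. The ratio, called the \emph{level compressibility}, should be close to $1/(2\pi b)$ at the band center of the real symmetric model \cite{MFDQS,ME}. The second, due to Kravtsov and Muttalib \cite{KM}, is that the two-level correlations are those of the MNS ensemble at low temperature.

The closest rigorous work is that of Erd\H{o}s and Knowles \cite{EK1,EK2}. They proved the Altshuler--Shklovskii formulas \cite{AS} and a central limit theorem (CLT) for band matrices, and in \cite{EK2} they computed the compressibility of a critical band matrix. In one dimension their expansion needs spectral windows of width $\eta\gg b^{-1/3}$ and a bandwidth growing with $N$. Delocalization and quantum diffusion have since been established for band matrices by Yau and Yin \cite{YY} and for power-law profiles by Fan, Yang and Yin \cite{FYY}, again for a bandwidth growing with $N$. These proofs use that the resolvent entries are close to deterministic values. Multifractality rules this out at the critical point when $N\to\infty$ with $b$ fixed.

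In this paper we prove the first prediction, and the second one at all mesoscopic scales, for real symmetric matrices whose diagonal contains a Cauchy component of arbitrary fixed width. Both follow from one CLT, which also covers non-critical exponents and dimensions two and three.

\subsection{The power-law random band matrices}

Let $\T=(\Z/L\Z)^d$ and $N=L^d$, and let $|x|$ be the distance from $x$ to $0$ in $\T$. Functions on $\T$ are identified with diagonal matrices. Momenta $q$ range over $\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$, and $e_q(x)=e^{iq\cdot x}$. The discrete Laplacian satisfies $-\Delta e_q=\omega_qe_q$ with $\omega_q=\sum_i2(1-\cos q_i)$, and $p_t$ denotes the convolution kernel of $e^{t\Delta}$. The jump kernel of $(-\Delta)^{\alpha/2}$ is
\begin{equation}\label{J}
J(x)=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\int_0^\infty\frac{p_t(x)}{t^{1+\alpha/2}}dt\quad(x\ne0),
\qquad\sum_{x\neq0}J(x)(1-\cos q\cdot x)=\omega_q^{\alpha/2}.
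\end{equation}
It is the periodization of a kernel which decays like $|x|^{-d-\alpha}$. For an even function $s\ge0$ on $\T$, a \emph{Gaussian matrix with profile $s$} is a real symmetric matrix $W$ whose entries on and above the diagonal are independent centered Gaussians with $\E W_{xx'}^2=(1+\delta_{xx'})s(x-x')$.

Throughout, we fix $d$, an exponent $\alpha\in(d/2,2)$, numbers $\lambda,E\in\R$ and $\gamma,C_0>0$, and a non-increasing function $\epsilon_0:(0,\infty)\to[0,\infty]$ which tends to $0$ at infinity.

\begin{definition}\label{model}
A \textbf{power-law band matrix} with bandwidth $b\in[1,L]$ is a matrix
\[
H=\lambda\Delta+V+W .
\]
Here the $V_x$ are independent with density $\gamma/(\pi(v^2+\gamma^2))$, and $W$ is an independent Gaussian matrix whose profile satisfies
\begin{equation}\label{profile}
\frac1{C_0}\le s(x)\frac{(b+|x|)^{d+\alpha}}{b^\alpha}\le C_0,
\qquad\Big|\frac{s(x)}{b^\alpha J(x)}-1\Big|\le\epsilon_0\Big(\frac{|x|}b\Big)\ \text{ for }x\ne0 .
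\end{equation}
It is called \textbf{critical} if $d=\alpha=1$.
\end{definition}

In the critical case $J(x)=\frac1\pi\sum_{j\in\Z}((x+jN)^2-\frac14)^{-1}$. Hence the periodic profile used in the physics literature,
\[
s(x)=\frac1\pi\,\frac b{b^2+(N/\pi)^2\sin^2(\pi x/N)},
\]
satisfies \eqref{profile} for a suitable choice of $C_0$ and $\epsilon_0$.

By Lloyd's formula \cite{Lloyd}, the mean density of states of $H$ at $E$ is
\begin{equation}\label{dos}
\rho=\frac1\pi\im m(E),\qquad m(E)=\E(\lambda\Delta+W-E-i\gamma)^{-1}_{00}.
\end{equation}
It is bounded above and below uniformly in $b$ and $L$ (lemma~\ref{mean}). The linear statistic at scale $\eta$ and its centered version are
\[
\Xi f=\tr f\Big(\frac{H-E}\eta\Big),\qquad\tilde\Xi f=\Xi f-\E\,\Xi f .
\]

\subsection{Main results}

Limits are taken along any sequence $L\to\infty$, and $b$, $s$, $\eta$ may depend on $L$. The test function $f$ is fixed, real, non-zero, compactly supported and of class $C^2$.

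\begin{theorem}\label{critical}
Let $H$ be critical, and suppose that $b\to\infty$, $N\eta\to\infty$ and $b\eta\to0$. Put $\tau=N\eta/(8\pi^3\rho b)$. Then, with $\mathcal V_\tau$ as in \eqref{MNS},
\[
\Var\Xi f\sim2\mathcal V_\tau(f)\qquad\text{and}\qquad
\frac{\tilde\Xi f}{\sqrt{2\mathcal V_\tau(f)}}\Rightarrow\No(0,1).
\]
\end{theorem}
\begin{proof}This is the case $d=\alpha=1$ of theorem~\ref{general} below.\end{proof}

The bandwidth may diverge arbitrarily slowly. The factor $2$ is the usual one for the real symmetry class. The three regimes of \cite{JL} all occur:
\[
\begin{array}{lll}
N\eta\ll b:&\Var\Xi f\to2\int|\hat f(u)|^2|u|\,du&\text{(GOE scales)},\\[3pt]
N\eta\asymp b:&\Var\Xi f\sim2\mathcal V_\tau(f),\quad\tau\asymp1&\text{(critical scale)},\\[3pt]
N\eta\gg b:&\Var\Xi f\sim4\tau\int f^2&\text{(Poisson scales)}.
\end{array}
\]
The comparison with \cite{JL} concerns covariances only. Our limit is Gaussian also at the critical scale, whereas the critical MNS field is asserted in \cite{JL} to be non-Gaussian.

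Since no rate is imposed on $b$, we can let $N\to\infty$ first.

\begin{theorem}\label{compress}
Let $H$ be critical, let $\eta=\eta_N$ satisfy $\eta\to0$ and $N\eta\to\infty$, and let $\#$ be the number of eigenvalues in $[E,E+\eta]$. Then
\[
\lim_{b\to\infty}\ \limsup_{N\to\infty}\ \Big|\,2\pi^3\rho^2b\,\frac{\Var\#}{\E\#}-1\Big|=0 .
\]
\end{theorem}
\begin{proof}Section~\ref{s:compress}.\end{proof}

Thus the level compressibility is asymptotic to $1/(2\pi^3\rho^2b)$. For $\rho=1/\pi$, the density at the center of the semicircle, this is the value $1/(2\pi b)$ of \cite{ME}.

To state the general result, define for $y>0$
\begin{equation}\label{scales}
\ell(y)=by^{-1/\alpha},\qquad n(y)=\min\{\ell(y),L\}^d,\qquad g(y)=y\,n(y).
\end{equation}
A walk with jump rates $s$ travels a distance $\ell(\eta)$ in time $1/\eta$, and so explores a region of $n(\eta)$ sites. The \emph{Thouless conductance} $g(\eta)$ is the order of the number of levels of that region in a window of width $\eta$. Let
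\begin{equation}\label{Sigma}
\tau=\frac\eta{4\pi^2\rho}\Big(\frac L{2\pi b}\Big)^\alpha,\qquad
\Sigma_\tau(f)=2\int_\R|\hat f(u)|^2|u|\sum_{j\in\Z^d}e^{-|u||j|^\alpha/\tau}du .
\end{equation}
For $d=\alpha=1$ we have $g(\eta)=\min\{b,N\eta\}$ and $\Sigma_\tau=2\mathcal V_\tau$.

\begin{theorem}\label{general}
Let $H$ be a power-law band matrix and suppose that
\begin{equation}\label{hyp}
g(\eta)\to\infty\qquad\text{and}\qquad\eta\,g(\eta)\to0 .
\end{equation}
Then $\Var\Xi f\sim\Sigma_\tau(f)$ and $\tilde\Xi f/\sqrt{\Sigma_\tau(f)}\Rightarrow\No(0,1)$.
\end{theorem}
\begin{proof}Section~\ref{s:general}.\end{proof}

The first condition in \eqref{hyp} contains no logarithm or power of $N$. The second says that $\Sigma_\tau(f)$ is much larger than $N\eta^2$, which is the order of the variance caused by macroscopic fluctuations of the potential. For $d=1<\alpha$, the first condition asks that $\eta\gg1/N$ and $\eta\gg b^{-\alpha/(\alpha-1)}$. The latter is the inverse of the localization length predicted in \cite{MFDQS}. For $\alpha<d$ and fixed $b$, both conditions hold at every mesoscopic scale, which gives the following.

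\begin{corollary}
Let $d/2<\alpha<\min\{d,2\}$, and let $b$, $\lambda$, $\gamma$ and $E$ be arbitrary and fixed. Then the conclusions of theorem~\ref{general} hold whenever $N^{-1}\ll\eta\ll1$.
\end{corollary}

When $\tau\to\infty$, the variance is asymptotic to a constant times $\tau^{d/\alpha}\int|\hat f(u)|^2|u|^{1-d/\alpha}du$. This is the Altshuler--Shklovskii law, with diffusion replaced by an $\alpha$-stable process.

Our results do not cover the following. The Cauchy component of the potential is used throughout. Real symmetry is essential in lemma~\ref{transport}, so complex Hermitian matrices are not treated. At the critical point we obtain the leading order for large $b$, but not the exact law at a given $b$, nor the correlations at the microscopic scale.

\subsection{Outline of the main ideas}

Lloyd \cite{Lloyd} observed that averaging a resolvent over a Cauchy potential moves the spectral parameter by $i\gamma$. If $V$ is the endpoint of a Cauchy process, the resolvent therefore becomes a martingale with rank-one jumps. The jump rates can be integrated exactly, and they produce a factor $1/\im G_{aa}$ which absorbs large resolvent entries. It follows that the average of $G_{xx}$ over $n$ sites fluctuates by at most $C(n\eta)^{-1/2}$, whatever the behavior of the individual entries. This bound holds at all scales without any induction.

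For $\Xi f$ it gives a variance of Poisson size, which is too large by a factor $g$. To find the true variance we add the long-range entries of $W$ in order of increasing range, and move the spectral parameter along a characteristic. Characteristics were used for mesoscopic CLTs by Huang and Landon \cite{HL}. Von Soosten and Warzel \cite{vSW} used them scale by scale for hierarchical matrices. In our flow the drift is quadratic in resolvents from one half-plane, so the Cauchy martingale applies to it as well. We only need the variance of the drift, and this decays geometrically away from the scale of observation. For this reason the number of scales, which is of order $\log N$, does not enter the estimates.

What remains is a continuous martingale whose bracket involves $|G_{xx'}|^2$. Over boundedly many scales we derive for this quantity a ladder equation, of the type introduced in \cite{EKYY}. The effect of all finer scales is a Dirichlet form, which the Cauchy martingale controls by an exact differential inequality.

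\subsection{Overview of the rest of the paper}

Section~\ref{s:cauchy} contains the estimates that come from the potential. In section~\ref{s:flow} we construct the flow and reduce the trace of the resolvent to a martingale. Its bracket is computed in section~\ref{s:bracket}, and the theorems are proved in section~\ref{s:proofs}.

Constants $c,C>0$ do not depend on $L$, $b$ or $\eta$. For a complex random variable, $\Var X=\E|X-\E X|^2$ and $\sd X=\sqrt{\Var X}$. An even kernel $k$ is identified with the matrix $k(x-x')$, and $\hat k(q)=\sum_xk(x)\cos q\cdot x$. The entrywise product is denoted by $\circ$. If $Z$ is a Gaussian matrix with profile $k$ and $dF=\tr(B\,dZ)$, the Poincar\'e inequality gives
\begin{equation}\label{poincare}
\Var F(Z)\le2\|k\|_\infty\,\E\|B\|_\HS^2 .
\end{equation}
By \eqref{profile}, $\|s\|_1\le C$ and $\|s\|_\infty\le Cb^{-d}$.

\section{Estimates from the Cauchy potential}\label{s:cauchy}

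In this section $W'$ is a Gaussian matrix with profile $s'\le s$, independent of $V$. The spectral parameter is a function $z:\T\to\C$ with $\im z\ge y$, where $0<y\le C$, and
\[
G=(\lambda\Delta+V+W'-z)^{-1}.
\]
This matrix is complex symmetric, and $\im G=G(\im z)G^*$. Hence
\begin{equation}\label{ward}
\|G\|\le\frac1y,\qquad\sum_x|G_{ax}|^2\le\frac{\im G_{aa}}y,
\end{equation}
with equality in the second bound if $\im z\equiv y$.

\subsection{The Cauchy martingale}

Let $(V_x^t)_{0\le t\le\gamma}$ be independent Cauchy processes with L\'evy measure $\nu(d\xi)=d\xi/(\pi\xi^2)$, such that $V^0=0$ and $V^\gamma=V$. Put
\[
G^t=\big(\lambda\Delta+V^t+W'-z-i(\gamma-t)\big)^{-1},\qquad y^t=y+\gamma-t .
\]
Let $F$ be a polynomial in the entries of $G$, or of two such resolvents with different parameters $z$, without complex conjugates. As a function of each $V_x$, it is bounded and holomorphic in the lower half-plane. By the Poisson formula, averaging over $V_x^\gamma-V_x^t$ replaces this variable by $-i(\gamma-t)$. Thus
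\[
F(G^t)=\E[F(G)\mid W',V^t],
\]
and this is a bounded, purely discontinuous martingale.

When $V_a^t$ jumps by $\xi$, the entry $G^t_{xx'}$ jumps by $-c_aG^t_{xa}G^t_{ax'}$, where $c_a=(\xi^{-1}+G^t_{aa})^{-1}$. The substitution $\xi\mapsto1/\xi$ gives
\begin{equation}\label{jump}
|c_a|\le\frac1{\im G^t_{aa}},\qquad\int|c_a|^2d\nu=\frac1{\im G^t_{aa}} .
\end{equation}
If $\delta_aF$ denotes the corresponding jump of $F(G^t)$, then
\begin{equation}\label{var}
\Var F(G)=\Var F(G^0)+\int_0^\gamma\E\sum_a\int|\delta_aF|^2d\nu\,dt .
\end{equation}
By \eqref{ward}, \eqref{jump} and the Cauchy--Schwarz inequality, every matrix $B$ satisfies
\begin{equation}\label{key}
\sum_a\int|c_a(G^tBG^t)_{aa}|^2d\nu\le\frac{\|BG^t\|_\HS^2}{y^t}.
\end{equation}

\begin{lemma}\label{mean}
We have $|\E G^t_{xx}|\le1/\gamma$. If $E'$ is real and $|E'-E|\le1$, then $c\le\im m(E')\le|m(E')|\le1/\gamma$ and
\[
|\E G_{xx}-m(E')|\le C\big(\|z-E'\|_\infty+\|s-s'\|_1\big).
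\]
\end{lemma}
\begin{proof}
The upper bounds follow from $\E G^t=\E G^0$ and $\|G^0\|\le1/\gamma$. By Jensen's inequality, $\im m(E')\ge\gamma/(\gamma^2+\E(\lambda\Delta+W-E')^2_{00})\ge c$. Replacing $z$ by $E'$ changes $G^0$ by at most $\gamma^{-2}\|z-E'\|_\infty$. Finally, write $W=W'+W''$ with $W''$ independent, and expand the resolvent to second order in $W''$. The linear term has mean zero. A diagonal entry of the remainder has mean at most $\gamma^{-3}\|\E W''^2\|\le2\gamma^{-3}\|s-s'\|_1$ in modulus.
\end{proof}

\begin{lemma}\label{local}
For any function $\phi$ on $\T$, $\Var\tr\phi G\le C\|\phi\|_2^2/y$. If $\chi$ is a probability vector with $\|\chi\|_\infty\le Cy$, then for every $p\ge2$,
\[
\|\tr\chi G-\E\tr\chi G\|_{L^p}\le C_p\sqrt{\|\chi\|_\infty/y}.
\]
\end{lemma}
\begin{proof}
The jump of $\tr\phi G^t$ is $-c_a(G^t\phi G^t)_{aa}$. By \eqref{key} and \eqref{ward}, the predictable bracket of this martingale is at most
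\begin{equation}\label{pb}
\int_0^\gamma(y^t)^{-2}\sum_x|\phi_x|^2\im G^t_{xx}\,dt .
\end{equation}
Its mean is at most $\|\phi\|_2^2/(\gamma y)$. By \eqref{poincare}, $\Var\tr\phi G^0\le C\|\phi\|_2^2$. This proves the first claim.

For the second, let $\epsilon=\|\chi\|_\infty/y$, and let $X<\infty$ be the norm to be estimated. By Gaussian concentration, the centered $L^p$ norm of $\tr\chi G^0$ is at most $C_p\|\chi\|_2\le C_p\sqrt\epsilon$. The Burkholder--Rosenthal inequality \cite{Burkholder} states that a martingale $Y$ starting at $0$ satisfies
\[
\|Y\|_{L^p}\le C_p\big(\|\langle Y\rangle\|_{L^{p/2}}^{1/2}+\|\sup|\text{jump}|\,\|_{L^p}\big),
\]
where $\langle Y\rangle$ is the predictable bracket. The jumps of $\tr\chi G^t$ are at most $\epsilon$, by \eqref{ward} and \eqref{jump}. Since $\|\tr\chi G^t\|_{L^p}\le\|\tr\chi G\|_{L^p}\le C+X$, the $L^{p/2}$ norm of \eqref{pb} is at most $\epsilon(C+X)$. Therefore $X\le C_p(\sqrt{\epsilon(1+X)}+\epsilon)$, and the claim follows because $\epsilon\le C$.
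\end{proof}

\subsection{Quadratic observables}

\begin{lemma}\label{quadratic}
Let $\chi$ be an even probability vector with $\|\chi\|_\infty\le1/n$. Let $k=\chi*\chi$ and $|m|\le1/\gamma$, and let $G'$ be the resolvent at a second parameter $z'$ with $\im z'\ge y$. Put
\[
\Lambda_x=\sum_a\chi(x-a)G_{aa}-m,\qquad Q^{(1)}=\sum_x\Lambda_x^2,\qquad
Q^{(2)}=\sum_{x,x'}k(x-x')G_{xx'}G'_{xx'} .
\]
Then $|\E Q^{(2)}|\le CN/n$, $\Var Q^{(2)}\le CN/(n^2y^3)$, and
\[
\Var Q^{(1)}\le\frac{CN}{n^2y^3}+\frac{CN}y\max_x\E\big(|\Lambda_x|^2+|\Lambda_x|^3\big)+\frac{CN}{b^d}.
\]
\end{lemma}
\begin{proof}
At time $t=0$ both resolvents have bounded norm, so $|Q^{(2)}|\le CN/n$. This bounds the mean. By \eqref{poincare}, the variances of $Q^{(2)}$ and $Q^{(1)}$ at time $0$ are at most $CN/n^2$ and $CN/b^d$.

It remains to bound the integral in \eqref{var}. We omit the superscripts $t$. The jump of $Q^{(2)}$ is
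\[
-c_a(G(k\circ G')G)_{aa}-c_a'(G'(k\circ G)G')_{aa}
+c_ac_a'\sum_{x,x'}k(x-x')G_{xa}G_{ax'}G'_{xa}G'_{ax'} .
\]
By \eqref{key}, the first term contributes at most $y^{-3}\E\|k\circ G'\|_\HS^2\le CN/(n^2y^4)$ to the integrand, and so does the second. By \eqref{ward} and \eqref{jump}, the third term is bounded by
\begin{equation}\label{second}
\frac{|c_a|\im G_{aa}}{ny^2}.
\end{equation}
It therefore contributes at most $\sum_a\E\im G_{aa}/(n^2y^4)\le CN/(n^2y^4)$. Integrating over $t$ gives the bound for $Q^{(2)}$.

Next, $|\delta_a\Lambda_x|\le|c_a|\sum_{x'}\chi(x-x')|G_{ax'}|^2$. Hence $\max_x|\delta_a\Lambda_x|\le1/(ny)$ and $\sum_x|\delta_a\Lambda_x|\le|c_a|\im G_{aa}/y$. In the jump
\[
\delta_aQ^{(1)}=-2c_a\big(G(\chi*\Lambda)G\big)_{aa}+\sum_x(\delta_a\Lambda_x)^2,
\]
the last sum is thus bounded by \eqref{second}. For the first term we use \eqref{key}, followed by \eqref{ward} and Jensen's inequality:
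\[
\frac{\|(\chi*\Lambda)G\|_\HS^2}y\le\frac1{y^2}\sum_a(\chi*|\Lambda|^2)_a\im G_{aa}
\le\frac C{y^2}\sum_x\big(|\Lambda_x|^2+|\Lambda_x|^3\big).
\]
Since $\Lambda_x$ is a martingale, its moments are largest at $t=\gamma$. Integrating over $t$ completes the proof.
\end{proof}

\subsection{An upper bound on transport}

The next estimate is an analogue of Ball's inequality \cite{Ball}, by which the mean square displacement of a stationary reversible Markov chain grows at most linearly.

\begin{lemma}\label{transport}
If $z$ is constant and $\im z=y$, then
\[
\frac1N\,\E\sum_{x,x'}|G_{xx'}|^2\big(1-\cos q\cdot(x-x')\big)
\le\frac1{\gamma^2y^2}\Big(\lambda^2\omega_q+\sum_xs'(x)(1-\cos q\cdot x)\Big).
\]
\end{lemma}
\begin{proof}
Let $D(t)$ be the left-hand side with $G^t$ in place of $G$. The number $\mu'=\E\im G^t_{aa}$ depends neither on $a$ nor on $t$. Put $U_a=\sum_x|G^t_{xa}|^2e^{iq\cdot(x-a)}$. Then $\E U_a=\mu'/y^t-D$. We apply \eqref{var} to each entry of $G$. By \eqref{jump} and the symmetry of $G^t$,
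\[
\frac d{dt}\Big(\frac{\mu'}{y^t}-D\Big)
=\frac1N\E\sum_{a,x,x'}\frac{|G^t_{xa}|^2|G^t_{ax'}|^2}{\im G^t_{aa}}e^{iq\cdot(x-x')}
=\E\frac{|U_0|^2}{\im G^t_{00}}\ge\frac1{\mu'}\Big(\frac{\mu'}{y^t}-D\Big)^2 .
\]
It follows that $D'\le2D/y^t$, so $(y^t)^2D(t)$ is non-increasing. Finally,
\[
D(0)=\frac1{2N}\E\|[e_q,G^0]\|_\HS^2\le\frac{\E\|[e_q,\lambda\Delta+W']\|_\HS^2}{2N(y+\gamma)^4}
=\frac{\lambda^2\omega_q+\sum_xs'(x)(1-\cos q\cdot x)}{(y+\gamma)^4}.\qedhere
\]
\end{proof}

\section{The flow through the length scales}\label{s:flow}

From now on we assume \eqref{hyp}, so in particular $\eta\to0$. Let
\[
\sigma(y)^2=\frac N{y^2n(y)}=\frac N{y\,g(y)},\qquad\kappa=2-\frac d\alpha>0 .
\]
The symbols $\ell,n,g,\sigma$ without argument denote the values at $y=\eta$. By \eqref{scales}, for $y\le y'\le C$,
\begin{equation}\label{mono}
\Big(\frac y{y'}\Big)^2\le\frac{\sigma(y')^2}{\sigma(y)^2}\le\Big(\frac y{y'}\Big)^\kappa,
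\qquad g(y')\ge c\min\{g(y),1\},\qquad\frac N{b^d}\le C\sigma(y)^2 .
\end{equation}
The flow starts at $r_0=\sqrt{\eta g}$. This number satisfies
\begin{equation}\label{r0}
\eta\ll r_0\ll1,\qquad N/r_0=r_0\sigma^2=o(\sigma^2).
\end{equation}

\subsection{Decomposition of the profile}

Choose $A=A_L\to\infty$ so slowly that $r_0A^{d+\alpha}\to0$ and $A^2\eta^{2/\alpha-1}\to0$, and let $\epsilon=\epsilon_0(A)$. For $r>0$ put
\[
t_r=\Big(\frac{(1-\epsilon)b^\alpha}{\Gamma(1-\alpha/2)\,r}\Big)^{2/\alpha}\asymp\ell(r)^2,
\qquad\chi_r=p_{t_r/2},\qquad k_r=p_{t_r}=\chi_r*\chi_r .
\]
Since $\omega_q\asymp|q|^2$, and by a change of variables in \eqref{J},
\begin{equation}\label{heat}
\|k_r\|_\infty\le\|\chi_r\|_\infty\le\frac1N\sum_qe^{-t_r\omega_q/2}\le\frac C{n(r)},
\qquad\int_0^\infty k_r(x)dr=(1-\epsilon)b^\alpha J(x)\quad(x\neq0).
\end{equation}
For $0\le r\le r_0$ define
\[
s_r=s-\int_0^rk_{r'}dr',\qquad\varepsilon_r(q)=\sum_xs_r(x)(1-\cos q\cdot x).
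\]

\begin{lemma}\label{decomp}
For large $L$ we have $s_r\ge0$. For fixed $M$, uniformly in $|q|\le M/\ell$ and $0<r\le r_0$,
\[
\varepsilon_0(q)=|bq|^\alpha+o(\eta),\qquad\varepsilon_r(q)\le CM^2\eta\,(\eta/r)^{2/\alpha-1}+o(\eta).
\]
\end{lemma}
\begin{proof}
If $|x|\ge Ab$, then $s_r(x)\ge0$ by \eqref{profile} and \eqref{heat}. If $|x|<Ab$, then $s(x)\ge cA^{-d-\alpha}b^{-d}$, while $\int_0^{r_0}k_r(x)dr\le Cr_0b^{-d}$. This proves the first claim.

Now let $b|q|\le M\eta^{1/\alpha}$. Then $b^\alpha\omega_q^{\alpha/2}=|bq|^\alpha+o(\eta)$. Splitting the sum at $|x|=Ab$ gives
\[
\varepsilon_0(q)\le(1+\epsilon)b^\alpha\omega_q^{\alpha/2}+C(Ab|q|)^2=|bq|^\alpha+o(\eta).
\]
By \eqref{J} and \eqref{heat},
\[
\varepsilon_r(q)=\varepsilon_0(q)-(1-\epsilon)b^\alpha\omega_q^{\alpha/2}+\int_r^\infty(1-e^{-t_{r'}\omega_q})dr' .
\]
The integral is at most $C|bq|^2r^{1-2/\alpha}$, because $\alpha<2$. This gives the bound on $\varepsilon_r$. The lower bound on $\varepsilon_0$ follows from the same identity and $\varepsilon_{r_0}\ge0$.
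\end{proof}

\subsection{Characteristics and the order of the variance}

Let $W_{r_0}$ be a Gaussian matrix with profile $s_{r_0}$. As $r$ decreases from $r_0$ to $0$, let $W_r$ evolve continuously, with independent Gaussian increments of profile $k_r|dr|$. Then $W_r$ has profile $s_r$. We put
\[
H_r=\lambda\Delta+V+W_r,\qquad G_r(z)=(H_r-z)^{-1},
\]
and we take $H=H_0$. The results of section~\ref{s:cauchy} apply to each $H_r$. For a Gaussian matrix $Z$ with profile $k$ and a deterministic matrix $B$,
\begin{equation}\label{S}
\mathcal S_k[B]:=\E ZBZ=k*\operatorname{diag}B+k\circ B^{\mathsf T},
\end{equation}
where the first term is a diagonal matrix.

Let $|E'-E|\le1$ and $m=m(E')$. Let $Q_r(z)$ be the sum $Q^{(1)}+Q^{(2)}$ of lemma~\ref{quadratic}, formed with $\chi=\chi_r$ and $G=G'=G_r(z)$. Given $r$ and a number $z$ with $\im z>0$, we follow the characteristic $z_{r'}=z+(r'-r)m$, $r\le r'\le r_0$. By It\^o's formula, as $r'$ decreases, $G=G_{r'}(z_{r'})$ has martingale part $-G\,dW\,G$ and drift $G(\mathcal S_{k_{r'}}[G]-m)G$. For a function $\phi$, the trace of $\phi$ times the drift equals
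\[
\sum_{x,x'}k_{r'}(x-x')\Big((G\phi G)_{xx}(G_{x'x'}-m)+(G\phi G)_{xx'}G_{xx'}\Big).
\]
Since $G\phi G$ is the derivative of $G$ in the direction $\phi$ of the spectral parameter, we obtain
\begin{equation}\label{ito}
\tr\phi G_r(z)=\tr\phi G_{r_0}(z_{r_0})+\M+\frac12\int_r^{r_0}\partial_\xi Q_{r'}(z_{r'}+\xi\phi)\big|_{\xi=0}\,dr' .
\end{equation}
Here $\M=-\int\tr(G\phi G\,dW)$ is the final value of a continuous martingale.

Suppose that $r'\le Cy'$, $y'\le C$ and $g(y')\ge c$. Suppose also that the function $z'$ satisfies $\im z'\ge y'/2$ and $\|z'-E'\|_\infty\le Cy'$. Then $\|\chi_{r'}\|_\infty\le C/n(y')$ and $\|s-s_{r'}\|_1\le Cy'$. Lemmas~\ref{mean} and~\ref{local} give
\begin{equation}\label{Lam}
\|\Lambda_x\|_{L^3}\le C\big(g(y')^{-1/2}+y'\big).
\end{equation}
By lemma~\ref{quadratic} and \eqref{mono}, it follows that
\begin{equation}\label{crude}
\Var Q_{r'}(z')\le C\big(\sigma(y')^2+Ny'\big).
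\end{equation}

\begin{proposition}\label{order}
Let $z=E'+iy$ with $|E'-E|\le1$ and $0<y\le1$. Let $r\le\min\{Cy,r_0\}$ and $\|\phi\|_\infty\le1$. Then
\[
\Var\tr\phi G_r(z)\le C\big(\sigma(y)^2+N/r_0\big).
\]
\end{proposition}
\begin{proof}
If $g(y)\le1$, then $N/y\le\sigma(y)^2$ and lemma~\ref{local} suffices. Otherwise we use \eqref{ito}. Put $y_{r'}=\im z_{r'}\asymp y+r'$. By lemma~\ref{local}, the first term has variance at most $CN/r_0$. By \eqref{ward}, \eqref{heat} and \eqref{mono},
\begin{equation}\label{Mbound}
\E|\M|^2\le2\int_r^{r_0}\|k_{r'}\|_\infty\E\|G\phi G\|_\HS^2\,dr'
\le C\int_r^{r_0}\frac{\sigma(y_{r'})^2}{y_{r'}}dr'\le C\sigma(y)^2 .
\end{equation}
For the last term, apply Cauchy's formula on the circle $|\xi|=y_{r'}/2$. The bound \eqref{crude} holds there, since $g(y_{r'})\ge c$ by \eqref{mono}. Hence the standard deviation of this term is at most
\[
C\int_r^{r_0}\frac{\sigma(y_{r'})+\sqrt{Ny_{r'}}}{y_{r'}}dr'\le C\big(\sigma(y)+\sqrt N\big).\qedhere
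\]
\end{proof}

\subsection{Reduction to a martingale}

From now on $m=m(E)$ and $\mu=\im m=\pi\rho$. We write $\M(z)$ for the martingale term in \eqref{ito} when $r=0$ and $\phi=1$, and we set $\M(\bar z)=\overline{\M(z)}$. The estimate \eqref{Mbound} did not use any lower bound on $g(y)$. Thus $\E|\M(z)|^2\le C\sigma(\im z)^2$ for all $0<\im z\le1$.

\begin{proposition}\label{reduction}
Let $z=E+\eta\zeta$, where $\zeta$ is fixed and $\im\zeta>0$. Then $\Var(\tr G_0(z)-\M(z))=o(\sigma^2)$.
\end{proposition}
\begin{proof}
The first term in \eqref{ito} is negligible by \eqref{r0}. Fix a large number $K$. As in the previous proof, the part of the integral with $r'\ge K\eta$ has standard deviation at most $CK^{-\kappa/2}\sigma+C\sqrt N$. By Cauchy's formula, it is therefore enough to show that $\Var Q_{r'}(z')=o(\sigma^2)$, uniformly for $r'\le K\eta$ and numbers $z'$ with $|z'-z_{r'}|=\im z_{r'}/2$.

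Since $z'$ is constant, the law of $\Lambda_x$ does not depend on $x$. By Parseval's identity and proposition~\ref{order},
\[
\Var\Lambda_x=\frac1{N^2}\sum_q\hat\chi_{r'}(q)^2\Var\tr e_qG_{r'}(z')
\le\frac{C\sigma^2\|\chi_{r'}\|_2^2}N\le\frac C{g^2},
\]
where the constants now depend on $K$. Moreover $|\E\Lambda_x|\le C\eta$ by lemma~\ref{mean}. Together with \eqref{Lam} and \eqref{hyp}, this gives
\[
\E\big(|\Lambda_x|^2+|\Lambda_x|^3\big)\le C(g^{-3/2}+\eta^2)=o(1/g).
\]
Lemma~\ref{quadratic} now yields $\Var Q_{r'}(z')\le C\sigma^2/g+o(\sigma^2)+CN=o(\sigma^2)$.
\end{proof}

\section{The bracket of the martingale}\label{s:bracket}

\subsection{The two-resolvent law}

\begin{proposition}\label{two}
Fix $u,M>0$ and $\zeta$ with $\im\zeta>0$. Let $r=u\eta$, $z=E+\eta\zeta$, $y=\im z$ and
\[
T_q=\frac1N\sum_{x,x'}|G_r(z)_{xx'}|^2\cos q\cdot(x-x').
\]
Then, uniformly in $|q|\le M/\ell$,
\[
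\E\Big|T_q-\frac1{y/\mu+\varepsilon_r(q)}\Big|=o(1/\eta).
\]
\end{proposition}

\begin{proof}
It suffices to consider an arbitrary sequence $q=q_L$. Write $e=e_q$ and fix $K>u$. Until the last paragraph of the proof, constants may depend on $K$.

We have $H_r=H_{K\eta}+Z$, where $Z$ is independent of $H_{K\eta}$ and has profile $\K=\int_r^{K\eta}k_{r'}dr'$. The total mass of $\K$ is $w=K\eta-r$. Moreover $0\le\hat\K\le w$ and $\|\K\|_\infty\le C\eta/n$. Let $P$ denote convolution with $\chi=\chi_{K\eta}$. By the semigroup property, $\K=P\K'P$ for a non-negative kernel $\K'$ of mass $w$. Let $\E_Z$ be the expectation over $Z$, and put
\[
G=G_r(z),\quad R=G_{K\eta}(z+wm),\quad B=GeG^*,\quad v_x=\E_ZB_{xx},\quad h=e+\K*v .
\]
For a matrix $X$ write $[X]=P\operatorname{diag}X$. By lemmas~\ref{mean} and~\ref{local},
\begin{equation}\label{avg}
[G]_x=m+o(1),\qquad[R]_x=m+o(1)\qquad\text{in every }L^p .
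\end{equation}
By \eqref{ward}, $|[B]_x|\le\im[G]_x/y$, so $\eta[B]_x$ is bounded in every $L^p$. By \eqref{poincare} and \eqref{ward},
\begin{equation}\label{Bconc}
\E\big|[B]_x-(Pv)_x\big|^2\le C\frac\eta n\,\eta^{-4}\,\E\|\chi(x-\cdot)G\|_\HS^2\le\frac C{(g\eta)^2}.
\end{equation}

Call a random function \emph{regular} if it equals $P\psi$, where $\psi_x$ is bounded in every $L^p$, uniformly in $x$ and $L$. The function $e$ is regular because $t_{K\eta}\omega_q\le C$. The function $h$ is regular because $\K*v=P\K'(Pv)$. Both depend only on $H_{K\eta}$.

\medskip\noindent\emph{Step 1: the ladder equation.}
Let $\mathcal S=\mathcal S_\K$, and put $\Err=\mathcal S[G]-wm$ and $\Err'=\mathcal S[B]-\K*v$. Gaussian integration by parts gives
\[
\E_Z[ZG]=-\E_Z\big[\mathcal S[G]G\big],\qquad\E_Z[ZB]=-\E_Z\big[\mathcal S[G]B+\mathcal S[B]G^*\big].
\]
We insert these formulas into the identity $G=R-R(Z+wm)G$. This yields $\E_ZG=R+\E_Z[R\Err G]$ and $\E_ZB=Rh\,\E_ZG^*+\E_Z[R\Err B+R\Err'G^*]$. Therefore
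\begin{equation}\label{ladder0}
\E_ZB=RhR^*+\E_Z\big[RhG^*(R\Err)^*+R\Err B+R\Err'G^*\big].
\end{equation}

To estimate the error we use the norms $\nn X_p=(\E\frac1N\tr|X|^p)^{1/p}$, which satisfy H\"older's inequality. Let $\phi=P\psi$, let $p\in\{2,4\}$, and let $X$ be one of $G,G^*,R,R^*$. By \eqref{ward} and Jensen's inequality,
\begin{equation}\label{weighted}
\nn{\phi X}_p^p=\nn{X\phi}_p^p\le C\eta^{1-p}\,\E\frac1N\sum_x|\psi_x|^p\,|\im[X]_x|
\le C\eta^{1-p}\max_x\|\psi_x\|_{L^{2p}}^p .
\end{equation}
For $p=4$ we also used $\tr(|\phi|^2XX^*)^2\le\tr|\phi|^4(XX^*)^2$. By \eqref{S},
\[
\Err=P\K'([G]-m)+\K\circ G,\qquad\Err'=P\K'([B]-Pv)+\K\circ B^{\mathsf T}.
\]
In every $L^p$, the entries of $\K'([G]-m)$ are $o(\eta)$ by \eqref{avg}. Those of $\K'([B]-Pv)$ are $o(1)$, by \eqref{Bconc} and interpolation. Further, $\nn{\K\circ G}_2\le C\eta^{1/2}/n$ and $\nn{\K\circ B^{\mathsf T}}_2\le C\eta^{-1/2}/n$. With \eqref{weighted}, $\|R\|\le C/\eta$ and $n\eta\to\infty$, we get
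\[
\nn{R\Err}_2=o(\eta^{1/2}),\qquad\nn{R\Err'}_2=o(\eta^{-1/2}).
\]
Now multiply \eqref{ladder0} by $\bar\phi$, where $\phi\in\{e,h\}$, and take the normalized trace. The $L^1$ norm of the error is at most
\[
\nn{\bar\phi R}_4\nn{hG^*}_4\nn{R\Err}_2+\big(y^{-1}\nn{R\Err}_2+\nn{R\Err'}_2\big)\nn{G^*\bar\phi}_2=o(1/\eta).
\]
With the notation $(\phi,\psi)=\frac1N\sum_x\bar\phi_x\psi_x$, we have shown that
\begin{equation}\label{ladder1}
(\phi,v)=\frac1N\sum_{x,x'}\bar\phi_x|R_{xx'}|^2h_{x'}+o(1/\eta)\quad\text{in }L^1,\qquad\phi\in\{e,h\}.
\end{equation}

\medskip\noindent\emph{Step 2: the Dirichlet form.}
Let $y'=y+w\mu$ and $\beta=\mu/y'$, and define the non-negative Hermitian form
\[
\D(\phi,\psi)=\frac1{2N}\sum_{x,x'}|R_{xx'}|^2(\bar\phi_x-\bar\phi_{x'})(\psi_x-\psi_{x'}).
\]
Since $R$ is symmetric, the main term in \eqref{ladder1} equals $\frac1{Ny'}\sum_x\bar\phi_xh_x\im R_{xx}-\D(\phi,h)$. We claim that
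\begin{equation}\label{replace}
\frac1N\sum_x\bar\phi_xh_x(\im R_{xx}-\mu)\to0\quad\text{in }L^1 .
\end{equation}

Let $l=\lceil n^{1/d}g^{-1/(2d)}\rceil$, and let $j$ range over $\{0,\dots,l-1\}^d$. The heat kernel on $\Z^d$ is a product of unimodal kernels, so $\|\chi-\chi(\cdot+j)\|_1\le C|j|/\ell=o(1)$, uniformly in $j$. For a regular function $\phi=P\psi$, the Cauchy--Schwarz inequality gives
\[
|\phi_x|^2\le(P|\psi|^2)_x,\qquad|\phi_x-\phi_{x+j}|^2\le o(1)\big((P|\psi|^2)_x+(P|\psi|^2)_{x+j}\big).
\]
Moreover $\frac1N\sum_x(P|\psi|^2)_{x+j}\im R_{xx}=\frac1N\sum_x|\psi_{x+j}|^2\im[R]_x$ is bounded in $L^1$. By another use of Cauchy--Schwarz, we may replace $\bar\phi_xh_x$ in \eqref{replace} by $\bar\phi_{x+j}h_{x+j}$, with an error $o(1)$ in $L^1$. Now average over $j$ and shift the summation variable. This replaces $\im R_{xx}$ by its average over a cube of $l^d$ sites. Since $l^d\eta\ge\sqrt g$, that average is $\mu+o(1)$ in $L^2$, by lemmas~\ref{mean} and~\ref{local}. This proves \eqref{replace}. Hence
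\begin{equation}\label{ladder2}
(\phi,\beta h-v)=\D(\phi,h)+o(1/\eta)\quad\text{in }L^1,\qquad\phi\in\{e,h\}.
\end{equation}

\medskip\noindent\emph{Step 3: solving the equation.}
Here error terms are understood in probability. Let $\hat v_p=(e_p,v)$ and $\hat h_p=(e_p,h)=\delta_{pq}+\hat\K(p)\hat v_p$. The number $\hat v_q=\E_ZT_q$ is real, and $T_q=\hat v_q+o(1/\eta)$ by \eqref{Bconc}. By \eqref{ward} and \eqref{avg}, $|\hat v_q|\le(\mu+o(1))/y$. Thus $|\hat h_q|\le y'/y+o(1)$. Put
\[
Y=\beta\hat h_q-\hat v_q=\beta-\big(1-\beta\hat\K(q)\big)\hat v_q ,
\]
and note that $1-\beta\hat\K\ge1-\beta w=y/y'$. Taking $\phi=e$ in \eqref{ladder2} gives $Y=\D(e,h)+o(1/\eta)$. Taking $\phi=h$ gives
\[
\D(h,h)=\hat h_qY-\sum_{p\ne q}\hat\K(p)\big(1-\beta\hat\K(p)\big)|\hat v_p|^2+o(1/\eta)\le\hat h_qY+o(1/\eta).
\]
The variable $\eta\D(e,e)$ is bounded in $L^1$. So the inequality $|\D(e,h)|^2\le\D(e,e)\D(h,h)$ yields
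\[
|Y|\le\big(\D(e,e)\,|\hat h_q|\,|Y|\big)^{1/2}+o(1/\eta),
\]
and therefore $|Y|\le|\hat h_q|\D(e,e)+o(1/\eta)$. Dividing by $1-\beta\hat\K(q)$, we find
\begin{equation}\label{solved}
\Big|T_q-\frac1{y/\mu+w-\hat\K(q)}\Big|\le\Big(\frac{y'}y\Big)^2\D(e,e)+o(1/\eta).
\end{equation}

Since $\eta T_q$ is bounded in $L^2$, we may take expectations in \eqref{solved}. We have $w-\hat\K(q)=\varepsilon_r(q)-\varepsilon_{K\eta}(q)$. Lemma~\ref{transport}, applied to $R$, gives $y'^2\,\E\D(e,e)\le\gamma^{-2}(\lambda^2\omega_q+\varepsilon_{K\eta}(q))$. Also $\omega_q\le M^2\eta^{2/\alpha}=o(\eta)$. By lemma~\ref{decomp},
\[
\limsup_{L\to\infty}\ \eta\,\E\Big|T_q-\frac1{y/\mu+\varepsilon_r(q)}\Big|
\le C\limsup_{L\to\infty}\frac{\varepsilon_{K\eta}(q)}\eta\le CM^2K^{1-2/\alpha},
\]
where $C$ does not depend on $K$. Let $K\to\infty$.
\end{proof}

\subsection{Computation of the bracket}

Below, $\langle\cdot,\cdot\rangle$ denotes the complex bilinear bracket at the end of the flow.

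\begin{proposition}\label{bracket}
Let $z_i=E+\eta\zeta_i$, $i=1,2$, where $\zeta_i$ is fixed and $\im\zeta_i>0$. Then, in $L^1$, we have $\langle\M(z_1),\M(z_2)\rangle=o(\sigma^2)$ and
\[
\langle\M(z_1),\M(\bar z_2)\rangle
=\frac2{\eta^2}\sum_{j\in\Z^d}\Big(-i(\zeta_1-\bar\zeta_2)+\frac{|j|^\alpha}{2\pi\tau}\Big)^{-2}+o(\sigma^2).
\]
\end{proposition}
\begin{proof}
Let $S_r(z,z')=\sum_{x,x'}k_r(x-x')G_r(z)_{xx'}G_r(z')_{xx'}$. The two brackets equal
\begin{equation}\label{brint}
2\int_0^{r_0}\partial_z\partial_{z'}S_r\,dr ,
\end{equation}
where $z=z_1+rm$, and $z'$ is $z_2+rm$ or its complex conjugate. For $\im z>0>\im z'$ put
\[
S_r^0(z,z')=\sum_q\hat k_r(q)\Big(\frac{z-z'}{2i\mu}+\varepsilon_r(q)\Big)^{-1},
\]
and put $S_r^0=0$ if both $z$ and $z'$ are in the upper half-plane. By \eqref{ward} and \eqref{heat},
\begin{equation}\label{Sbound}
\E|S_r|+|S_r^0|\le\frac{CN}{n(r)\sqrt{|\im z\,\im z'|}} .
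\end{equation}
For $r=u\eta$, \eqref{heat} also gives
\begin{equation}\label{tail}
\sum_{|q|>M/\ell}\hat k_r(q)\le\frac{CN}{n(r)}\exp(-cM^2u^{-2/\alpha}).
\end{equation}

We first show that $S_r$ can be replaced by $S_r^0$ in \eqref{brint}. Fix $u>0$, let $r=u\eta$, and consider
\[
F(\zeta,\zeta')=\frac{n\eta}N(S_r-S_r^0)(E+\eta\zeta,E+\eta\zeta').
\]
By \eqref{Sbound}, this random holomorphic function is locally bounded in $L^1$. If $\im\zeta$ and $\im\zeta'$ are positive, lemma~\ref{quadratic} gives $\|F\|_{L^2}\le C(\eta+(N\eta)^{-1/2})\to0$. Next, $S_r(z,\bar z)=\sum_q\hat k_r(q)T_q$ and $\E|T_q|\le C/\eta$. So proposition~\ref{two} and \eqref{tail} show that $F(\zeta,\bar\zeta)\to0$ in $L^1$.

For any random variables $\theta_L$ with $|\theta_L|\le1$, the functions $\E[\theta_LF]$ form a normal family on $\{\im\zeta>0>\im\zeta'\}$. Every limit vanishes on $\{\zeta'=\bar\zeta\}$, and hence vanishes identically. Since $\theta_L$ is arbitrary, $\E|\partial_\zeta\partial_{\zeta'}F|\to0$ locally uniformly. The same holds when both arguments are in the upper half-plane.

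By \eqref{Sbound}, Cauchy's formula and \eqref{mono}, the $L^1$ norm of the integrand in \eqref{brint} is at most $C\sigma^2\eta^{-1}(1+u)^{-1-\kappa}$, for $S_r$ as well as for $S_r^0$. By dominated convergence in $u$, replacing $S_r$ by $S_r^0$ costs $o(\sigma^2)$. This proves the first claim.

For the second claim, let $\Omega=(z_1-\bar z_2)/(2i\mu)$. Since $\frac d{dr}(r+\varepsilon_r(q))=\hat k_r(q)$, the integral of $S_r^0$ can be computed exactly:
\[
\frac1{\mu^2}\sum_q\int_0^{r_0}\frac{\hat k_r(q)\,dr}{(\Omega+r+\varepsilon_r(q))^3}
=\frac1{2\mu^2}\sum_q\Big(\frac1{(\Omega+\varepsilon_0(q))^2}-\frac1{(\Omega+r_0+\varepsilon_{r_0}(q))^2}\Big).
\]
By \eqref{tail}, the terms with $|q|>M/\ell$ contribute at most
\[
C\sigma^2\int_0^\infty(1+u)^{-1-\kappa}\exp(-cM^2u^{-2/\alpha})du ,
\]
and this integral tends to $0$ as $M\to\infty$. There are at most $C_MN/n=C_M\eta^2\sigma^2$ other terms. By lemma~\ref{decomp} and \eqref{r0}, each of them equals $(\Omega+|bq|^\alpha)^{-2}+o(\eta^{-2})$. Finally, since $2\alpha>d$, the sum of $|\Omega+|bq|^\alpha|^{-2}$ over all $q\in\frac{2\pi}L\Z^d$ with $|q|>M/\ell$ is at most $CM^{d-2\alpha}\sigma^2$. Letting $M\to\infty$, we see that the bracket equals
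\[
\frac1{2\mu^2}\sum_{j\in\Z^d}\big(\Omega+|2\pi bj/L|^\alpha\big)^{-2}+o(\sigma^2).
\]
By \eqref{Sigma}, $2\mu(2\pi b/L)^\alpha=\eta/(2\pi\tau)$, so this is the stated formula.
\end{proof}

\section{Central limit theorems}\label{s:proofs}

\subsection{Proof of theorem~\ref{general}}\label{s:general}

The sum over $j$ in \eqref{Sigma} is comparable to $1+(\tau/|u|)^{d/\alpha}$. Since $d/\alpha<2$,
\begin{equation}\label{size}
\Sigma_\tau(f)\asymp1+\tau^{d/\alpha}\asymp N/n=\eta^2\sigma^2 .
\end{equation}
Let $\tilde f(x+iy)=(f(x)+iyf'(x))\vartheta(y)$, where $\vartheta$ is a smooth even cutoff, supported in $[-1,1]$ and equal to $1$ near $0$. The function $\Phi=\bar\partial\tilde f/\pi$ has compact support, and $|\Phi(\zeta)|\le C|\im\zeta|$. The Helffer--Sj\"ostrand formula reads
\begin{equation}\label{HSf}
f=\int_\C\Phi(\zeta)\varphi_\zeta\,d^2\zeta,\qquad\varphi_\zeta(x)=\frac1{x-\zeta}.
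\end{equation}
Thus $\Xi f=\eta\int\Phi(\zeta)\tr G_0(E+\eta\zeta)d^2\zeta$. Define
\[
\M^f=\eta\int_\C\Phi(\zeta)\M(E+\eta\zeta)d^2\zeta .
\]
By proposition~\ref{order}, \eqref{Mbound}, \eqref{mono} and \eqref{r0}, on the support of $\Phi$ we have
\begin{equation}\label{dom}
\sd\tr G_0(E+\eta\zeta)+\sd\M(E+\eta\zeta)\le\frac{C\sigma}{|\im\zeta|}.
\end{equation}
In particular, $\M^f$ is the final value of a real continuous square integrable martingale. By proposition~\ref{reduction} and dominated convergence,
\begin{equation}\label{approx}
\|\tilde\Xi f-\M^f\|_{L^2}=o(\eta\sigma).
\end{equation}

Let $\Sigma_\tau(\cdot,\cdot)$ be the complex bilinear form associated with \eqref{Sigma}. For $\im\zeta>0$ we have $\hat\varphi_\zeta(u)=2\pi ie^{-2\pi iu\zeta}\mathbf 1_{u<0}$. So, for $\zeta_1,\zeta_2$ in the upper half-plane,
\[
\Sigma_\tau(\varphi_{\zeta_1},\varphi_{\zeta_2})=0,\qquad
\Sigma_\tau(\varphi_{\zeta_1},\varphi_{\bar\zeta_2})=2\sum_{j\in\Z^d}\Big(-i(\zeta_1-\bar\zeta_2)+\frac{|j|^\alpha}{2\pi\tau}\Big)^{-2}.
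\]
Proposition~\ref{bracket} therefore says that, for all non-real $\zeta$ and $\zeta'$,
\[
\eta^2\langle\M(E+\eta\zeta),\M(E+\eta\zeta')\rangle=\Sigma_\tau(\varphi_\zeta,\varphi_{\zeta'})+o(\eta^2\sigma^2)\quad\text{in }L^1 .
\]
On the support of $\Phi$, both the bracket term and the form are bounded in $L^1$ by $C\eta^2\sigma^2/|\im\zeta\,\im\zeta'|$. We integrate against $\Phi(\zeta)\Phi(\zeta')$ and use \eqref{HSf} and \eqref{size}. This shows that $\langle\M^f,\M^f\rangle/\Sigma_\tau(f)\to1$ in $L^1$.

Consequently $\Var\M^f\sim\Sigma_\tau(f)$. Moreover, by the Dambis--Dubins--Schwarz theorem, $\M^f/\sqrt{\Sigma_\tau(f)}$ is a Brownian motion evaluated at a time which tends to $1$ in probability. It thus converges in law to $\No(0,1)$. By \eqref{size} and \eqref{approx}, both conclusions hold for $\tilde\Xi f$ as well.\qed

\subsection{Proof of theorem~\ref{compress}}\label{s:compress}

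Suppose that the statement fails. Then there is a sequence $b\to\infty$, with $N$ chosen as large as we like in terms of $b$, along which $2\pi^3\rho^2b\Var\#/\E\#$ stays away from $1$. We may assume that $b\eta\to0$ and $N\eta\ge b^2$. Then theorem~\ref{critical} applies, $\tau\to\infty$, and $\log(N\eta)=o(\sqrt\tau)$. The density \eqref{dos} is uniformly Lipschitz in $E$, so $\E\#\sim\rho N\eta$. We obtain a contradiction if we show that $\Var\#\sim4\tau=N\eta/(2\pi^3\rho b)$.

Let $f_j$ be the convolution of $\mathbf 1_{[0,1]}$ with a fixed smooth compactly supported probability density, rescaled to width $2^{-j}$. Then $f_{j+1}-f_j$ is the difference of two translates of one fixed test function, rescaled by $2^{-j}$. The bound \eqref{dom}, derived from proposition~\ref{order} at the scale $\eta_j=2^{-j}\eta$ around either endpoint, gives
\[
\sd\Xi(f_{j+1}-f_j)\le C\eta_j\sigma(\eta_j)\le C\big(1+\sqrt{2^{-j}\tau}\big).
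\]
Choose $j_*$ with $\eta_{j_*}\asymp1/N$. Then
\[
|\#-\Xi f_{j_*}|\le\frac CN\im\big(\tr G_0(E+i/N)+\tr G_0(E+\eta+i/N)\big),
\]
which is bounded in $L^2$ by lemmas~\ref{mean} and~\ref{local}. Summing over the scales, we get for every fixed $j$
\[
\sd(\#-\Xi f_j)\le C\log(N\eta)+C2^{-j/2}\sqrt\tau .
\]
By theorem~\ref{critical}, $\Var\Xi f_j\sim4\tau\int f_j^2$. Since $\int f_j^2\to1$ as $j\to\infty$, it follows that $\Var\#\sim4\tau$.\qed

\begin{thebibliography}{99}

\bibitem{AS} {\sc B.~L.~Altshuler and B.~I.~Shklovskii}, {\em Repulsion of energy levels and conductivity of small metal samples}, Sov. Phys. JETP 64 (1986), pp.~127--135.

\bibitem{Ball} {\sc K.~Ball}, {\em Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. 2 (1992), pp.~137--172.

\bibitem{Burkholder} {\sc D.~L.~Burkholder}, {\em Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), pp.~19--42.

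\bibitem{EK1} {\sc L.~Erd\H{o}s and A.~Knowles}, {\em The Altshuler--Shklovskii formulas for random band matrices I: the unimodular case}, Comm. Math. Phys. 333 (2015), pp.~1365--1416.

\bibitem{EK2} {\sc L.~Erd\H{o}s and A.~Knowles}, {\em The Altshuler--Shklovskii formulas for random band matrices II: the general case}, Ann. Henri Poincar\'e 16 (2015), pp.~709--799.

\bibitem{EKYY} {\sc L.~Erd\H{o}s, A.~Knowles, H.-T.~Yau and J.~Yin}, {\em Delocalization and diffusion profile for random band matrices}, arXiv:1205.5669.

\bibitem{FYY} {\sc J.~Fan, F.~Yang and J.~Yin}, {\em Localization lengths of power-law random band matrices}, arXiv:2604.12248.

\bibitem{HL} {\sc J.~Huang and B.~Landon}, {\em Local law and mesoscopic fluctuations of Dyson Brownian motion for general $\beta$ and potential}, arXiv:1612.06306.

\bibitem{JL} {\sc K.~Johansson and G.~Lambert}, {\em Gaussian and non-Gaussian fluctuations for mesoscopic linear statistics in determinantal processes}, arXiv:1504.06455.

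\bibitem{KM} {\sc V.~E.~Kravtsov and K.~A.~Muttalib}, {\em New class of random matrix ensembles with multifractal eigenvectors}, Phys. Rev. Lett. 79 (1997), pp.~1913--1916.

\bibitem{Lloyd} {\sc P.~Lloyd}, {\em Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states}, J. Phys. C 2 (1969), pp.~1717--1725.

\bibitem{ME} {\sc A.~D.~Mirlin and F.~Evers}, {\em Multifractality and critical fluctuations at the Anderson transition}, Phys. Rev. B 62 (2000), pp.~7920--7933.

\bibitem{MFDQS} {\sc A.~D.~Mirlin, Y.~V.~Fyodorov, F.-M.~Dittes, J.~Quezada and T.~H.~Seligman}, {\em Transition from localized to extended eigenstates in the ensemble of power-law random banded matrices}, Phys. Rev. E 54 (1996), pp.~3221--3230.

\bibitem{MNS} {\sc M.~Moshe, H.~Neuberger and B.~Shapiro}, {\em Generalized ensemble of random matrices}, Phys. Rev. Lett. 73 (1994), pp.~1497--1500.

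\bibitem{vSW} {\sc P.~von Soosten and S.~Warzel}, {\em Delocalization and continuous spectrum for ultrametric random operators}, arXiv:1811.10517.

\bibitem{YY} {\sc H.-T.~Yau and J.~Yin}, {\em Delocalization of one-dimensional random band matrices}, arXiv:2501.01718.

\end{thebibliography}
\end{document}
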